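\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\One}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Uniqueness with vacuum]{Uniqueness of Bounded Solutions to Landau-Type Equations with Vacuum}
\author{Claude}
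\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove uniqueness of bounded weak solutions to the inhomogeneous Landau equation, and to a nonlinear Fokker--Planck model, in a class that allows vacuum at the initial time. No viscosity, continuity or smallness is assumed. The usual lower bound on the density is replaced by a weak Harnack-type condition. For the Coulomb potential we derive this condition from the initial datum. Admissible data include a Maxwellian released from a Lipschitz domain, and data whose vacuum set is an arbitrary closed proper subset of the torus.
\end{abstract}
\maketitle

\section{Introduction}
The diffusion in the Landau equation is produced by the solution itself, and it disappears where there are no particles. Uniqueness arguments for large rough solutions rely on this diffusion, and therefore either exclude vacuum or add a viscosity. We show that uniqueness also holds for many large, discontinuous data that vanish on open sets.

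On $(0,T)\times\T^3\times\R^3$ we consider
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(A[f]\nabla_vf-b[f]f\big)+\nu\Delta_vf,
\qquad \rho_f=\int_{\R^3}f\,dv,
\end{equation}
with two choices of coefficients. The \emph{toy model} is
\begin{equation}\label{toy}
A[f]=\rho_f\jv^\beta I,\qquad b[f]=0,\qquad \nu=0 .
\end{equation}
The \emph{Landau equation}, with $-3\le\gamma\le0$ and $\nu\ge0$, is
\begin{equation}\label{landau}
A[f]=a*_vf,\qquad b[f]=(\nabla\cdot a)*_vf,\qquad
a(z)=\frac{|z|^{\gamma+2}}{8\pi}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\end{equation}
The Coulomb case is $\gamma=-3$. Solutions are nonnegative, bounded, and decay at a sufficient polynomial rate $k$ in $v$. We call a solution \emph{tame} if
\begin{equation}\label{tame}
f\le K\sigma^p\jv^{-k},\qquad \rho_f\ge K^{-1}\sigma^{p+1},\qquad t\,|\nabla_{t,x}\sigma|\le K
\end{equation}
for some constant $K$ and some function $\sigma(t,x)\in(0,1]$. Here $p$ is a fixed large exponent. Thus the density controls the supremum of $f$ at nearby points, up to a small power. It may tend to zero as $t\to0$, for example like $e^{-\dist(x,\Omega)^2/t^2}$. In informal terms, we prove the following.

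\begin{thm}
\textup{(a)} For the toy model with $\beta\le2$ and for the Landau equation, tame solutions are determined by their initial datum. In particular, this holds for bounded solutions with density bounded below. If $\nu>0$, it holds for all bounded solutions.

\textup{(b)} Let $\nu=0$, and let $\beta\le0$ or $-3\le\gamma\le-2$. Suppose that the measurable datum $f_0$ lies between two positive multiples of $\vartheta(x)e^{-|v|^2}$, where $\vartheta\not\equiv0$ is the indicator function of a Lipschitz domain, or a large power of any nonnegative Lipschitz function. Then there is at most one bounded solution with datum $f_0$.

\textup{(c)} For $\beta>2$ the toy model has no rapidly decaying solution with density bounded below.
\end{thm}

Part (a) is Theorem~\ref{thm:tame}. Part (b) is a special case of Theorem~\ref{thm:data} and Proposition~\ref{prop:ex}. Part (c) is Proposition~\ref{prop:beta}.

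Our starting point is the work of Alonso, Gualdani and Sun \cite{AGS}. They prove uniqueness of continuous solutions to the toy model with $\beta\le2$ and positive density. For the Landau--Coulomb equation with $\nu>0$, they treat continuous solutions and small bounded ones. Part (a) removes the continuity, the smallness and the viscosity, and allows vacuum. They also suggest that the restriction $\beta\le2$ may be technical. By part (c), their solution class is empty when $\beta>2$.

For the Landau equation without viscosity, Henderson, Snelson and Tarfulea proved local well-posedness with vacuum for $H^4$ data with Gaussian decay \cite{HST19}. In \cite{HST20} they constructed solutions from bounded measurable data that may contain vacuum. Their uniqueness theorem for these solutions requires H\"older continuous data without vacuum, and they leave the general case open. Henderson and Wang \cite{HW} weakened the modulus of continuity in $v$. The strongest large-data result known to us is due to Wang \cite{W}. It treats uniformly continuous solutions, one of which has a diffusion matrix bounded below uniformly in $(t,x)$. We need neither continuity nor this lower bound. The settings differ slightly: \cite{W} concerns distributional solutions with $x\in\R^3$, whereas we work on the torus with the usual weak solutions, for which $\nabla_vf\in L^2_{\rm loc}$. For the non-cutoff Boltzmann equation, Deng and Sakamoto \cite{DS} assume a positive lower bound and logarithmic regularity in $x$ for one of the two solutions.

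We explain the proof for the toy model with $\beta=0$. With $w=f-g$ and $h=(f+g)/2$,
\[
\partial_tw+v\cdot\nabla_xw-\rho_h\Delta_vw=\nabla_v\cdot(\rho_w\nabla_vh).
\]
The energy estimate leads to the integral of $\rho_w^2$ against $\rho_h^{-1}\int|\nabla_vh|^2dv$. Velocity averaging gives $\rho_w$ almost half a derivative in $(t,x)$. The energy inequality gives the weight a mass $O(R^3)$ on balls of radius $R$ in $\R^4$. These two facts just fail to give a trace inequality. The main step improves $R^3$ to $R^{3+\alpha}$, by comparison with Gaussian solutions in thin tubes around free trajectories.

Where $f$ has size $\sigma^p$, the factors $\sigma^p$ cancel in this estimate. What remains is a loss $\sigma^{-N}$ with $N$ independent of $p$. On the other hand, the error created there oscillates rapidly, because the diffusion is weak. The same comparison, applied to the adjoint equation, turns this oscillation into a gain $(t\sigma^p)^c$. For large $p$ the gain exceeds the loss.

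Negative norms were used for this problem in \cite{AGS}, the adjoint equation in \cite{W}, and a hypoelliptic gain for the difference of solutions in \cite{DS}. Our averaging estimates are variants of those in \cite{DL,BD,B}. Freezing to coefficients that are only measurable in time appears in \cite{DY,HW}, and our barriers are of the kind used in \cite{HST19,HST20}.

We do not claim uniqueness for every bounded datum, and the exponents $p$ and $k$ are not optimized. Existence is not discussed here. For the Landau equation, the data in part (b) satisfy the hypotheses of the existence theorem \cite[Theorem 1.2]{HST20}.

\subsection{Notation}
We write $\T^3=\R^3/\mathbb Z^3$, $\jv=(1+|v|^2)^{1/2}$, $\nabla=\nabla_v$, $Y=\partial_t+v\cdot\nabla_x$ and $|\xi|_A^2=\xi\cdot A\xi$. Functions on a torus are identified with their periodic extensions. An unmarked norm is an $L^2$ norm. The Fourier variables of $(t,x,v)$ are $(\omega,\eta,\xi)$.

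Constants $C$, and those implicit in $\lesssim$ and $\asymp$, may depend on all fixed parameters, including $p$ and $K$. The letters $N$ and $c$ denote large and small positive \emph{exponents}. They may change from line to line, but they depend only on $k$ and on $\beta$ or $\gamma$. In particular, they never depend on $p$.

\section{Properties of the coefficients and technical lemmas}
Until Section~\ref{sec:beta} we assume $\beta\le2$. For the toy model and the Landau equation, respectively, we fix
\begin{equation}\label{par}
\begin{aligned}
&k>5+\tfrac{|\beta|}2,&&\lambda=\jv^\beta,&&\kappa=0,&&q_0>\tfrac32,&&q=q_0+\tfrac{3+|\beta|}2;\\
&k>\tfrac{15}2+(\gamma+2)_+,&&\lambda=\jv^\gamma,&&\kappa=2,&&q_0>\tfrac32+(\gamma+2)_+,&&q=q_0+2 .
\end{aligned}
\end{equation}
Taking $q_0$ close to its lower bound, we have in both cases
\begin{equation}\label{par2}
k>q+\kappa+2,\qquad q\ge q_0+\tfrac32,\qquad \lambda\jv^{2q}\ge\jv^{2q_0+1}.
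\end{equation}

\begin{definition}
A solution with datum $f_0$ is a function with $0\le f\lesssim\jv^{-k}$ and $\nabla f\in L^2_{\rm loc}((0,T)\times\T^3\times\R^3)$ that satisfies \eqref{eq} in distributions, and such that $f(t)\to f_0$ in distributions as $t\to0$.
\end{definition}

\begin{lemma}\label{lem:coef}
\textup{(a)} If $0\le h\lesssim\jv^{-k}$, then $\nabla\cdot b[h]\le0$ and
\[
|A[h]|+\jv\big(|\nabla A[h]|+|b[h]|\big)+\jv^2|\nabla\cdot b[h]|\lesssim\lambda\jv^\kappa\le\jv^2,
\qquad A[h]\gtrsim\rho_h^5\,\lambda I .
\]
\textup{(b)} Let $0<s<\frac12$ and $\cN_s(u)=\|\jv^{q_0}u\|_{H^{-s}_v}$. Then
\[
|A[u]|\lesssim\lambda\jv^\kappa\cN_s(u),\qquad
\|\jv^{q-k}\lambda^{-1/2}b[u]\|_{L^2_v}\lesssim\cN_s(u).
\]
\end{lemma}
\begin{proof}
Only the Landau case needs an argument. We have $\nabla\cdot a=-|z|^\gamma z/(4\pi)$. Its divergence is a negative multiple of $|z|^\gamma$, or of the Dirac mass if $\gamma=-3$. The sign and the upper bounds in (a) follow by integration. For a unit vector $\xi$,
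\[
8\pi\,\xi\cdot a(v-v_*)\xi=|v-v_*|^\gamma\dist(v_*,v+\R\xi)^2 .
\]
Remove the set $|v_*|>C/\rho_h$ and the cylinder of radius $(\rho_h/C)^{1/2}$ around $v+\R\xi$. For large $C$, half of the mass of $h$ remains. Hence $A[h]\gtrsim\rho_h^{2-\gamma}\jv^\gamma I\gtrsim\rho_h^5\lambda I$.

For (b), split both kernels smoothly at $|z|\sim1$. The outer parts and their gradients are $O(\langle z\rangle^{\gamma+2})$. Evaluated at $v-v_*$ and multiplied by $\langle v_*\rangle^{-q_0}$, they have $H^1_{v_*}$ norm $O(\jv^{\gamma+2})$. This suffices for both bounds, because $\jv^{q-k-\gamma/2}\jv^{\gamma+2}\in L^2$. The inner part of $a$ has Fourier transform $O(\langle\xi\rangle^{-2})$, so it lies in $H^s$ and contributes $O(\jv^{-q_0}\cN_s(u))$. The inner part of $\nabla\cdot a$ has Fourier transform $O(\langle\xi\rangle^{-1})$, so convolution with it maps $H^{-s}$ to $L^2$.
\end{proof}

For $0\le h(t,x,v)\lesssim\jv^{-k}$, set $A_h=\nu I+A[h]$ and
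\[
L_hu=Yu-\nabla\cdot(A_h\nabla u-b[h]u),\qquad
L_h^*\phi=-Y\phi-b[h]\cdot\nabla\phi-\nabla\cdot(A_h\nabla\phi).
\]

\begin{lemma}\label{lem:energy}
Let $\varpi(x,v)>0$ satisfy $|Y\varpi|+\jv|\nabla\varpi|\lesssim\varpi$. Suppose that $\varpi u\in L^\infty_tL^2_{x,v}$, $\nabla u\in L^2_{\rm loc}$, and $L_hu=\nabla\cdot G+S$ on $[t_1,t_2]\subset(0,T)$. Then
\begin{equation}\label{energy}
\sup_t\|\varpi u(t)\|^2+\int\varpi^2|\nabla u|_{A_h}^2
\lesssim\|\varpi u(t_1)\|^2+\int\varpi^2\big(|G|^2_{A_h^{-1}}+S^2\big).
\end{equation}
If $L_hu\le0$, the estimate holds for $u_+$ with $G=S=0$. The same statements hold for $L_h^*$, backward in time. Moreover, a solution $f$ satisfies, for smooth cutoffs $\chi(t,x)$ supported in $0<t<T$ and for $0\le n<k-2$,
\begin{equation}\label{cacc}
\int\chi^2\jv^{2n}|\nabla f|^2_{A_f}\lesssim\int\big(\chi^2+\jv|\nabla_{t,x}\chi^2|\big)\jv^{2n}f^2 .
\end{equation}
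\end{lemma}
\begin{proof}
We use the standard energy identity (see \cite{AIN}): if $u,\nabla u\in L^2$ and $Yu\in L^2_{t,x}H^{-1}_v$, then $u\in C_tL^2_{x,v}$ and $\frac{d}{dt}\|u\|^2=2\langle Yu,u\rangle$. This identity and its version for $u_+$ follow by mollifying at scale $\delta$ in $(t,x)$ and $\delta^2$ in $v$.

Test with $\tilde\varpi^2u$, where $\tilde\varpi$ is $\varpi$ times a cutoff at $|v|\sim R$. Then $|\nabla\tilde\varpi|\lesssim\varpi/\jv$, and the drift contributes $\frac12\int u^2(b\cdot\nabla\tilde\varpi^2-\tilde\varpi^2\nabla\cdot b)$. By Lemma~\ref{lem:coef} and Young's inequality, the terms coming from the weight and the drift are bounded by a fraction of the dissipation plus $C\int\varpi^2u^2$. Let $R\to\infty$ and apply Gr\"onwall's lemma. The other statements are proved in the same way.
\end{proof}

Where $A_h$ is locally uniformly elliptic, this computation and Lions' variational theorem also solve the forward and backward linear problems. For a solution $f$, letting $t_1\to0$ in \eqref{energy} with $\varpi=\jv^q$ gives
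\begin{equation}\label{flux}
J_f:=A_f\nabla f-b[f]f\in L^2,\qquad \rho_f^{5/2}\,\nabla f\in L^2
\qquad\text{on }(0,T)\times\T^3\times\R^3 .
\end{equation}
This implies that the datum is attained strongly, with or without vacuum.

\begin{lemma}\label{lem:trace}
Every solution satisfies $\tau^{-1}\int_0^\tau\|f(t)-f_0\|^2dt\to0$ as $\tau\to0$.
\end{lemma}
\begin{proof}
Let $R=\tau^{-1/2}$ and let $P$ be the projection on $|\xi|>R$. At each $(t,x)$ we have $\|Pf\|^2_{L^2_v}\lesssim\min(\tau\|\nabla f\|^2_{L^2_v},\rho_f)$. So for every $\delta>0$,
\[
\frac1\tau\int_0^\tau\|Pf\|^2\lesssim\delta+\delta^{-5}\int_0^\tau\|\rho_f^{5/2}\nabla f\|^2 ,
\]
and the left side tends to zero. The same is true for $u=f-f_0(x-tv,v)$, because $f_0(x-tv,v)\to f_0$ in $L^2$.

Extend $u$ and $J_f$ by zero to $t<0$. Then $(\partial_t-\eta\cdot\nabla_\xi)\hat u=i\xi\cdot\hat J_f$. For $t<\tau$ and $|\xi|\le R$, follow the characteristic back for a time $s=\min(\tau,3R/|\eta|)$. It stays in $|\xi|\le4R$, and it ends at a negative time or in $|\xi|\ge2R$. Thus
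\[
|\hat u(t,\eta,\xi)|^2\le2|\widehat{Pu}(t-s,\eta,\xi+s\eta)|^2+32\int_0^s|\hat J_f(t-s',\eta,\xi+s'\eta)|^2ds' .
\]
Integration gives $\tau^{-1}\int_0^\tau\|u\|^2\le3\tau^{-1}\int_0^\tau\|Pu\|^2+32\int_0^\tau\|J_f\|^2\to0$.
\end{proof}

In the last lemma of this section, $t\in\R$, and $x$ ranges over $\R^3$ or a torus of any size. The constant in part (a) does not depend on $\epsilon$, which is essential near vacuum.

\begin{lemma}\label{lem:av}
\textup{(a)} If $Yu=\nabla\cdot J+S$, then for $0<s<\frac12$ and all $\epsilon>0$,
\[
\|\jv^{-1/2}u\|^2_{H^s_{t,x}H^{-s}_v}\le C_s\big(\|u\|^2+\|S\|^2+\epsilon\|\nabla u\|^2+\epsilon^{-1}\|J\|^2\big).
\]
\textup{(b)} $\|u\|_{L^2_tH^{1/12}_xH^{-1/4}_v}\lesssim\|u\|+\|Yu\|_{L^2_{t,x}H^{-2}_v}$.
\end{lemma}
\begin{proof}
(a) Take the Fourier transform in $(t,x)$ and fix $(\omega,\eta)$. Let $E$ be the bracket on the right at this frequency. Put $y=\omega+\eta\cdot v$ and $\ell=(\epsilon|\eta|^2)^{1/3}$. Test $iy\hat u=\nabla\cdot\hat J+\hat S$ with $\operatorname{sgn}(y)\min(1,|y|/\ell)\,\overline{\hat u}$, using a cutoff in $v$ that is then removed. Since $\epsilon^{1/2}|\eta|/\ell=\ell^{1/2}$,
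\[
\int_{|y|\ge\ell}|y||\hat u|^2dv\lesssim E+E^{1/2}\ell^{1/2}\|\hat u\| .
\]
Poincar\'e's inequality in the direction of $\eta$ gives
\[
\ell\int_{|y|\le\ell}|\hat u|^2\lesssim\ell\int_{\ell\le y\le3\ell}|\hat u|^2+\frac{\ell^3}{|\eta|^2}\|\nabla\hat u\|^2 .
\]
Together these yield $\int(1+|y|+\ell)|\hat u|^2\lesssim E$. For $\eta=0$ the same bound follows by testing with $\overline{\hat u}$. Finally,
\[
\langle(\omega,\eta)\rangle^s\jv^{-1/2}\lesssim\langle y\rangle^s(1+d^{-s}),
\]
where $d=|y|/|\eta|$ is the distance from $v$ to the plane $y=0$. Hardy's inequality $\|d^{-s}\varphi\|\le C_s\|\varphi\|_{H^s}$, valid for $s<\frac12$, concludes the proof by duality.

(b) Take the Fourier transform in $(x,v)$. Fix $|\eta|\ge1$ and put $R=|\eta|^{1/3}$. Let $y(t)$ be the value of $\hat u$ along a characteristic $\xi(t)=\xi_0-t\eta$. We must show that
\[
\int\langle\xi(t)\rangle^{-1/2}|y|^2dt\lesssim R^{-1/2}\int\big(|y|^2+\langle\xi(t)\rangle^{-4}|y'|^2\big)dt .
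\]
Only the times with $|\xi(t)|<R$ matter. They lie in an interval $I$ of length $2R^{-2}$ on which $|\xi|\le2R$. There
\[
|I|\sup_I|y|^2\lesssim\int_I\big(|y|^2+R^{-4}|y'|^2\big),\qquad
\int_I\langle\xi\rangle^{-1/2}dt\lesssim|I|R^{-1/2},
\]
which gives the claim.
\end{proof}

\section{Uniqueness of tame solutions}
\begin{definition}
Let $\nu=0$. A solution is $p$-tame if \eqref{tame} holds almost everywhere for some $K$ and some locally Lipschitz weight $\sigma:(0,T)\times\T^3\to(0,1]$. If $\nu>0$, every solution is called $p$-tame, with weight $\sigma\equiv1$.
\end{definition}

A solution whose density is bounded below is $p$-tame for every $p$, with $\sigma\equiv1$.

\begin{theorem}\label{thm:tame}
Consider \eqref{toy} with $\beta\le2$, or \eqref{landau} with $-3\le\gamma\le0$ and $\nu\ge0$. Let $k$ satisfy \eqref{par}. There is $p$, depending only on $k$ and on $\beta$ or $\gamma$, such that any two $p$-tame solutions with the same datum coincide on $(0,T)$. Their weights need not be equal.
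\end{theorem}

We impose finitely many lower bounds on $p$ during the proof, starting with $p\ge5$.

A pair $(h,\sigma)$ will be either a tame solution with its weight, or the average of two tame solutions with the maximum of their weights. In both cases \eqref{tame} holds, apart from the density bound when $\nu>0$. To work \emph{at scale} $r\le1$ means to use $(t/r,x/r,v)$ as variables. The bound on $t|\nabla_{t,x}\sigma|$ is unchanged, and Lemma~\ref{lem:energy} holds uniformly on time intervals of length at most $4$. The coefficients become $A=rA_h$ and $b=rb[h]$. Lemma~\ref{lem:coef}, applied to $h/\sigma^p$, gives
\begin{equation}\label{ell}
A\gtrsim r\sigma^{p+5}\lambda I,\qquad
|A|+\jv(|\nabla A|+|b|)+\jv^2|\nabla\cdot b|\lesssim r\sigma^p\jv^2 .
\end{equation}
Writing $J_f=\nabla\cdot(A_ff)-(\nabla\cdot A_f+b[f])f$, we also obtain from \eqref{par2} that
\begin{equation}\label{Yh}
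\|\jv^{q_0}Yh\|_{H^{-2}_v}\lesssim\sigma^p .
\end{equation}

The following lemma says that, up to a small error, the dissipation of a bounded solution cannot concentrate on a set that is small or on which $\sigma$ is small.

\begin{lemma}\label{lem:key}
Work at scale $r$ with a pair $(h,\sigma)$. Let $\Lambda$ exceed a large constant, let $I\subset(1/\Lambda,T/r-1)$ be an interval with $|I|\le4$, and let
\[
\sigma_*\ge\Lambda^{-1/2},\qquad \epsilon:=r\sigma_*^p\le\Lambda^{-12}.
\]
Suppose that $\nabla\Phi\in L^2_{\rm loc}$ and
\[
\pm(Y+b\cdot\nabla)\Phi-\nabla\cdot(A\nabla\Phi)=S_1+S_2\quad\text{in }I\times\R^6 .
\]
Assume that $\Phi$ vanishes near the left end of $I$ for the sign $+$, and near the right end for the sign $-$. Assume also that $\Phi=0$ where $\sigma>\sigma_*$, that $S_2=0$ where $\sigma<\sigma_*/4$, and that
\[
|\Phi|+|S_1|+|\nabla_{x,v}S_1|+\jv^{-1}|S_2|\le\Lambda^2 .
\]
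Then every measurable set $E\subset I\times B_\Lambda(x_0)\times B_\Lambda(0)$ satisfies
\[
\int_E|\nabla\Phi|_A^2\lesssim\Lambda^N\Big(\int_E(\sigma/\sigma_*)^p+\epsilon^{1/24}+\Lambda^{-p/2}\Big).
\]
\end{lemma}
\begin{proof}
The two signs are symmetric, so take $+$. Multiply $A$ and $b$ by $\min(1,\sigma_*/\sigma)^p$. This factor does not depend on $v$ and equals one wherever $\Phi\ne0$, so the equation is unchanged. Now \eqref{ell} holds with $r\sigma^p$ replaced by $e=r\min(\sigma,\sigma_*)^p\le\epsilon$, and $A=eA_h/\sigma^p$. Note that $|\nabla_{t,x}\sigma|\lesssim\Lambda$.

Put $\delta=\epsilon^{1/4}\le\Lambda^{-3}$ and $t_1=\inf I$. Fix $\zeta\in C_c^\infty(B_1)$ on $\R^6$ with $\int\zeta^2=1$. For $z=(y,u)\in\R^6$ define
\[
\zeta_z=\zeta\Big(\frac{x-(t-t_1)v-y}\delta,\frac{v-u}\delta\Big),\qquad x_z(t)=y+(t-t_1)u .
\]
Then $Y\zeta_z=0$, $|\nabla\zeta_z|\lesssim1/\delta$ and $\delta^{-6}\int\zeta_z^2\,dz=1$. On the tube $\Gamma_z=\operatorname{supp}\zeta_z$ we have $|x-x_z(t)|\le5\delta$. We only consider tubes that meet $E$. They lie in $|x-x_0|\le20\Lambda$, $|v|\le2\Lambda$. Let
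\[
\bar A_z(t)=A(t,x_z(t),u)\,\One_{\{\sigma(t,x_z(t))\ge1/\Lambda\}},
\]
and let $\Phi_z$ solve $Y\Phi_z-\bar A_z(t):\nabla^2\Phi_z=S_1+\One_{\Gamma_z}S_2$ with $\Phi_z(t_1)=0$.

\step{Estimate of $\Phi_z$}
The propagator from time $s$ to time $t$ is free transport followed by convolution with the Gaussian measure of covariance
\[
2\int_s^t\begin{pmatrix}(t-t')^2&t-t'\\ t-t'&1\end{pmatrix}\otimes\bar A_z(t')\,dt' .
\]
It contracts $L^\infty$ and increases Lipschitz constants by a bounded factor. This takes care of $S_1$.

Suppose that $\One_{\Gamma_z}S_2(s)\not\equiv0$. For $s\le t\le s+\Lambda^{-3}$ we then have $\sigma(t,x_z(t))\ge\sigma_*/4-C/\Lambda\ge\sigma_*/8$, and hence $\bar A_z(t)\gtrsim\Lambda^{-N}\epsilon I$. For these $t$, the covariance dominates a constant times $\Lambda^{-N}\epsilon\operatorname{diag}((t-s)^3,t-s)$. So the propagated source has $v$-gradient $O(\Lambda^N\epsilon^{-1/2}(t-s)^{-1/2})$ and $x$-gradient $O(\Lambda^N\epsilon^{-1/2}(t-s)^{-3/2})$. From time $s+\Lambda^{-3}$ on, its Lipschitz constant is therefore $O(\Lambda^N\epsilon^{-1/2})$. Duhamel's formula gives
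\begin{equation}\label{Phiz}
|\Phi_z|+\epsilon^{1/2}|\nabla\Phi_z|\lesssim\Lambda^N .
\end{equation}

\step{Estimate of $\Phi-\Phi_z$}
On $\Gamma_z$, the difference $\Psi=\Phi-\Phi_z$ solves
\[
(Y+b\cdot\nabla)\Psi-\nabla\cdot(A\nabla\Psi)=\nabla\cdot\big((A-\bar A_z)\nabla\Phi_z\big)-b\cdot\nabla\Phi_z .
\]
Test with $\zeta_z^2\Psi$ and integrate the drift term on the left by parts. Using $|\Psi|\lesssim\Lambda^N$, \eqref{Phiz} and $\epsilon\delta^{-2}=\epsilon^{1/2}$, we get
\begin{equation}\label{tube}
\int\zeta_z^2|\nabla\Psi|_A^2\lesssim\Lambda^N\int_{\Gamma_z}\big(\epsilon^{1/2}+D_z\big),
\qquad D_z=\epsilon^{-1}|A^{-1/2}(A-\bar A_z)|^2 .
\end{equation}
At times when $\bar A_z=0$, we have $\sigma\le2/\Lambda$ on $\Gamma_z$. Then $D_z\lesssim\Lambda^Ne/\epsilon\lesssim\Lambda^{N-p/2}$.

For the other times, choose a cutoff $\chi(t,x)$ equal to one on
\[
\{t\in I,\ |x-x_0|\le20\Lambda,\ \sigma\ge1/(2\Lambda)\},
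\]
supported within distance $\Lambda^{-3}$ of this set, with gradient $O(\Lambda^3)$. Put $H=\chi\jv^{q_0}h/\sigma^p$. By \eqref{Yh} and Lemma~\ref{lem:av}(b),
\begin{equation}\label{Hmod}
\|H(\cdot,\cdot+y')-H\|^2_{L^2_{t,x}H^{-1/4}_v}\lesssim\Lambda^N|y'|^{1/6}.
\end{equation}
On the section of $\Gamma_z$ at such a time, $A\gtrsim\Lambda^{-N}eI$, $|\nabla A|\lesssim\Lambda e$ and $|\nabla_x\log e|\lesssim\Lambda^2$. Lemma~\ref{lem:coef}(b) therefore gives
\[
D_z\lesssim\Lambda^N\big(\delta^2+\|H(t,x)-H(t,x_z(t))\|^2_{H^{-1/4}_v}\big).
\]
Integrate \eqref{tube} against $\delta^{-6}dz$. The map $z\mapsto(x_z(t),u)$ preserves measure, so by \eqref{Hmod} the result is $O(\Lambda^N(\delta^{1/6}+\Lambda^{-p/2}))$. On the other hand, $|\nabla\Phi_z|_A^2\lesssim\Lambda^N(\sigma/\sigma_*)^p$ on $E$ by \eqref{Phiz}. Since $\delta^{-6}\int\zeta_z^2dz=1$, the lemma follows.
\end{proof}

The first consequence is the improvement from $R^3$ to $R^{3+\alpha}$.

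\begin{lemma}\label{lem:carl}
Let $f$ be $p$-tame with weight $\sigma$. Work at scale $\tau\le\min(1,T/4)$ and set
\[
\cD_f(t,x)=\tau\int\jv^{2q+2\kappa}\lambda|\nabla f|^2dv .
\]
There is $\alpha\in(0,1)$, independent of $p$, such that for large $p$, all $\varsigma\le1$, and all balls $B_R$ in $(t,x)$ with $R\le1$,
\[
\int_{B_R\cap\{1/2<t\le1,\ \sigma\le\varsigma\}}\cD_f\lesssim\varsigma^{p-N}R^{3+\alpha}.
\]
\end{lemma}
\begin{proof}
Fix $z_0=(t_0,x_0)$ with $\frac12\le t_0\le1$. For a small $\theta\le\frac1{24}$ put
\[
\sigma_*=2\sigma(z_0),\qquad\Lambda=R^{-\theta},\qquad\varrho=R^{0.99}.
\]
First let $R\le R_1:=\sigma_*^{2/\theta}/C$ with $C$ large. Then $\sigma_*/4\le\sigma\le\sigma_*$ on $B_{2\varrho}(z_0)$. Use \eqref{cacc} with $q+\kappa<n<k-2$ and a cutoff on $B_{2R}(z_0)$. This gives
\[
\int_{B_R(z_0)}\int_{|v|\ge\Lambda}\jv^{2q+2\kappa}|\nabla f|_A^2\lesssim\sigma_*^{2p}R^3\Lambda^{-c}.
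\]
For $|v|<\Lambda$, pass to scale $r=\tau\varrho$. Apply Lemma~\ref{lem:key} with
\[
\Phi=\chi f/\sigma_*^p,\qquad S_1=0,\qquad S_2=(Y\chi-\chi\nabla\cdot b)f/\sigma_*^p .
\]
Here $\chi$ is supported in $B_2(z_0/\varrho)$ and equals one on $B_1(z_0/\varrho)$, and $E=B_{R/\varrho}(z_0/\varrho)\times B_\Lambda$. The hypotheses hold because $R\le R_1$ and $\epsilon\lesssim\varrho$. Returning to scale $\tau$ multiplies the dissipation by $\varrho^3$. Hence
\[
\int_{B_R(z_0)}\int_{|v|<\Lambda}\jv^{2q+2\kappa}|\nabla f|_A^2
\lesssim\sigma_*^{2p}\varrho^3\Lambda^N\big(R^{0.04}+\varrho^{1/24}+\Lambda^{-p/2}\big)
\lesssim\sigma_*^{2p}R^{3.005},
\]
provided that $N\theta\le0.005$ and $p\theta\ge0.08$. By \eqref{ell}, we have shown that $\int_{B_R(z_0)}\cD_f\lesssim\sigma_*^{p-5}R^{3+\alpha}$ for $R\le R_1$.

For a general ball, cover its intersection with each dyadic level set of $\sigma$ by $O((1+R/R_1)^4)$ balls of radius $\min(R,R_1)$ centered on that set. This costs a factor $\sigma_*^{-N}$. For $p>N$ we can sum over the levels below $\varsigma$.
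\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $f,g$ be the two solutions. Put $w=f-g$ and $h=(f+g)/2$, and let $\sigma$ be the maximum of the two weights. By bilinearity,
\[
L_hw=\nabla\cdot\cB w,\qquad \cB u:=A[u]\nabla h-b[u]h .
\]
For dyadic numbers $\tau\le\min(1,T/4)$ and $\varsigma\le1$, define the zone
\[
Z(\tau,\varsigma)=\{\tau/2<t\le\tau,\ \varsigma/2<\sigma\le\varsigma\}.
\]
We use a norm for fluxes and a weak norm for functions:
\[
\tn{G}^2=\int\jv^{2q}|G|^2_{A_h^{-1}},\qquad
[u]_\tau=\tau^{3/2}\sup_\psi\int u(\tau t,\tau x,v)\,\psi(t,x,v).
\]
The supremum is over $\psi\in C_c^\infty((\frac14,2)\times\tau^{-1}\T^3\times\R^3)$ with $\|\jv^4\psi\|_{H^5}\le1$. At scale $\tau$ a flux $G$ becomes $\tau G$. The quantities $\tn{G}$ and $\|u(t)\|$ are then multiplied by $\tau^{-3/2}$, which matches the factor in $[u]_\tau$.

\step{Estimate of $\cB u$}
Let $L_hu=\nabla\cdot G$ on $[\tau/4,2\tau]$ as in Lemma~\ref{lem:energy}, with $\varpi=\jv^q$. Put $\cE=\|\jv^qu(\tau/4)\|+\tn{G}$, so that $[u]_\tau\lesssim\cE$. We claim that, for $Z=Z(\tau,\varsigma)$,
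\begin{equation}\label{claimA}
\tn{\One_Z\cB u}\lesssim\varsigma^{-N}\cE^{1-c}[u]_\tau^c .
\end{equation}
Work at scale $\tau$ and fix $\frac{1-\alpha}2<s_1<s<\frac12$. By Lemma~\ref{lem:coef}(b) and \eqref{ell},
\begin{equation}\label{point}
\One_Z\int\jv^{2q}|\tau\cB u|^2_{A^{-1}}dv\lesssim\cW\,\cN_s(u)^2,\qquad
\cW=\One_Z\big(1+\varsigma^{-p-5}(\cD_f+\cD_g)\big).
\end{equation}
Both weights are at most $\varsigma$ on $Z$. So Lemma~\ref{lem:carl} gives $\int_{B_R}\cW\lesssim\varsigma^{-N}R^{3+\alpha}$ for $R\le1$. The powers $\varsigma^p$ have canceled.

Choose a smooth $\chi(t,x)$ equal to one on $Z$, supported where $\frac14<t<2$ and $\sigma\asymp\varsigma$, with $|\nabla_{t,x}^j\chi|\lesssim\varsigma^{-j}$. Let $U=\chi\jv^{q_0}u$, and let $U_j$ be its Littlewood--Paley pieces in $z=(t,x)$. With norms in $H^{-s}_v$,
\[
\|U_j(z)\|^2\lesssim\int_{\R^4}2^{4j}\langle2^j(z-z')\rangle^{-5}\|U_j(z')\|^2dz' ,
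\]
and therefore $\int\cW\|U_j\|^2\lesssim\varsigma^{-N}2^{j(1-\alpha)}\int\|U_j\|^2$. Summation gives a trace inequality of classical type (compare \cite{AH}):
\begin{equation}\label{tr}
\int\cW\,\cN_s(u)^2\lesssim\varsigma^{-N}\|U\|^2_{H^{s_1}_{t,x}H^{-s}_v}.
\end{equation}

Next, $Yu=\nabla\cdot J$ with $J=A\nabla u-bu+G$. Put $\epsilon=\tau\varsigma^p$. On the support of $\chi$, \eqref{ell} gives
\[
\epsilon^{-1}|J|^2\lesssim\jv^2\big(|\nabla u|_A^2+u^2+|G|^2_{A^{-1}}\big),\qquad
\epsilon\lambda|\nabla u|^2\lesssim\varsigma^{-5}|\nabla u|_A^2 .
\]
Apply Lemma~\ref{lem:av}(a) to $\jv^{1/2}U$. Its flux is $\chi\jv^{q_0+1/2}J$ and its source is $\jv^{q_0+1/2}uY\chi-\chi J\cdot\nabla\jv^{q_0+1/2}$. By \eqref{par2} and \eqref{energy},
\[
\|U\|_{H^s_{t,x}H^{-s}_v}+\|U\|\lesssim\varsigma^{-N}\cE .
\]
Cutting test functions off at $|v|\sim V\ge1$ gives $\|U\|_{H^{-5}}\lesssim\varsigma^{-5}V^{q_0+4}[u]_\tau+V^{-1}\cE$. Optimizing in $V$, we get $\|U\|_{H^{-5}}\lesssim\varsigma^{-5}\cE^{1-c}[u]_\tau^c$. Finally, H\"older's inequality in Fourier variables gives
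\[
\|U\|_{H^{s_1}_{t,x}H^{-s}_v}\le\|U\|_{H^s_{t,x}H^{-s}_v}^{\theta_1}\|U\|_{H^{-5}}^{\theta_2}\|U\|^{1-\theta_1-\theta_2},
\qquad\theta_1=\frac{s+s_1}{2s},\quad\theta_2=\frac{s-s_1}{10}.
\]
With \eqref{point} and \eqref{tr}, this proves \eqref{claimA}.

\step{Estimate of the weak norm}
Let $G$ be supported in $Z=Z(\tau_0,\varsigma)$, and let $u$ solve $L_hu=\nabla\cdot G$ with $u=0$ for $t\le\tau_0/2$. We claim that, for $\tau\ge\tau_0$,
\begin{equation}\label{claimB}
[u]_\tau\lesssim\min\Big\{1,\frac\tau{\tau_0}\,\epsilon_0^{\,c}\Big\}\tn{G},\qquad\epsilon_0=\tau_0\varsigma^p .
\end{equation}
The bound by $\tn G$ follows from \eqref{energy}. Put $\Lambda=\epsilon_0^{-\theta}$ with a small $\theta\le\frac1{24}$. We prove the other bound with $c=\theta/4$, so we may assume that $\epsilon_0$ is small and that $2\tau/\tau_0\le\Lambda$.

Work at scale $\tau$, on $I=(\tau_0/(2\tau),2)$. By a partition of unity, write a test function as $\psi=\sum a_i\psi_i$. Here $\sum a_i^2\lesssim1$, $\|\jv^4\psi_i\|_{H^5}\le1$, and $\psi_i$ is supported within distance $2$ of an integer point $x_i$ of the torus. By Sobolev embedding, $\|\psi_i\|_{W^{1,\infty}}\lesssim1$. Solve $L_h^*\phi_i=\psi_i$ with $\phi_i(2)=0$. Since $L_h^*1=0$, Lemma~\ref{lem:energy} gives
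\begin{equation}\label{phi}
|\phi_i|\lesssim1,\qquad\int\varpi_i^2|\nabla\phi_i|_A^2\lesssim1,\qquad
\varpi_i=\big(\jv^2+\dist(x,x_i)^2\big)^2 .
\end{equation}

Define $\sigma_*$ by $\epsilon=\tau\sigma_*^p=\epsilon_0^{1/2}$. If $p\theta\ge1$, then $\sigma_*\ge\Lambda^{-1/2}$. Let $\chi=\chi_0(\sigma/\sigma_*)$, where $\chi_0$ is smooth, equals one on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then $|\nabla_{t,x}\chi|\lesssim\Lambda^{3/2}$. So Lemma~\ref{lem:key} applies with the sign $-$ and
\[
\Phi=\chi\phi_i,\qquad S_1=\chi\psi_i,\qquad S_2=-\phi_iY\chi .
\]
On $Z$ we have $(\sigma/\sigma_*)^p\le\Lambda\epsilon_0^{1/2}$, and in particular $\chi=1$. Use the lemma where $\dist(x,x_i)<\Lambda$ and $|v|<\Lambda$, and use \eqref{phi} elsewhere. This gives
\[
\int_Z|\nabla\phi_i|_A^2\lesssim\Lambda^N\big(\epsilon_0^{1/48}+\Lambda^{-p/2}\big)+\Lambda^{-8}\lesssim\Lambda^{-1},
\]
provided that $48(N+1)\theta\le1$ and $p\ge2N+2$. By Cauchy--Schwarz and \eqref{phi}, $\int_Z\varpi_i|\nabla\phi_i|_A^2\lesssim\Lambda^{-1/2}$. Since $\sum_i\varpi_i^{-1}\lesssim1$, the function $\phi=\sum a_i\phi_i$ satisfies
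\[
\int_Z|\nabla\phi|_A^2\lesssim\sum_ia_i^2\int_Z\varpi_i|\nabla\phi_i|_A^2\lesssim\Lambda^{-1/2}.
\]
Polarizing the energy identity gives $\int u\psi=-\int G\cdot\nabla\phi$, and \eqref{claimB} follows.

\step{An a priori bound}
Put $F_Z=\tn{\One_Z\cB w}$ for $Z=Z(\tau,\varsigma)$. We have $\cN_s(w)\lesssim\sigma^p$, and at scale $\tau$ we have $\int\cW\lesssim\varsigma^{-N}\tau^{-3}$. So \eqref{point} gives $F_Z\lesssim\varsigma^{p-N}$. From now on we fix $N$ and $c$ for which this bound, \eqref{claimA} and \eqref{claimB} all hold.

Let $T_1\le\min(1,T)/8$ be dyadic, and consider only zones with $\tau\le T_1$. Then \eqref{claimA} applies to $w$ with $\cE\lesssim1$. At scale $\tau$, test $Yw=\tau\nabla\cdot(J_f-J_g)$ with $\int_t^2\psi(t',x+(t'-t)v,v)\,dt'$. Since $w$ has zero datum, \eqref{flux} gives $[w]_\tau\lesssim\tau^{1/2}$. Hence, for $p\ge2N+2$,
\[
F_Z\lesssim\min\{\varsigma^{p-N},\varsigma^{-N}\tau^{c/2}\}\le\varsigma\,\tau^{c/4}.
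\]
In particular $\sum_ZF_Z<\infty$ and
\[
X:=\sum_Z\varsigma^{N+1}\tau^{-c/8}F_Z<\infty .
\]

\step{Summation over the zones}
Let $u_Z$ solve $L_hu_Z=\nabla\cdot(\One_Z\cB w)$ with $u_Z=0$ for $t\le\tau/2$. By Lemma~\ref{lem:trace} and the decay in $v$, $\|\jv^qw(t_n)\|\to0$ along some sequence $t_n\to0$. Estimate \eqref{energy} then shows that $\jv^qw=\sum_Z\jv^qu_Z$ in $L^\infty(0,T_1;L^2)$.

Apply \eqref{claimA} and \eqref{claimB} to each $u_Z$, and use Fatou's lemma. For $Z'=Z(\tau',\varsigma')$, only the zones with $\tau\le\tau'$ contribute. Since $\min(1,y)^c\le y^{c/16}$,
\[
F_{Z'}\lesssim(\varsigma')^{-N}\sum_{Z:\,\tau\le\tau'}\Big(\frac{\tau'}\tau\Big)^{c/16}(\tau\varsigma^p)^{c^2/16}F_Z .
\]
Multiply by $(\varsigma')^{N+1}(\tau')^{-c/8}$ and sum over $Z'$. If $pc^2\ge16(N+1)$, we get
\[
X\lesssim\sum_Z\tau^{-c/8}(\tau\varsigma^p)^{c^2/16}F_Z\le T_1^{c^2/16}X .
\]
For small $T_1$ this forces $X=0$. Thus every $u_Z$ vanishes, and $w=0$ on $(0,T_1)$.

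Solutions are continuous in $L^2$ at positive times, and they remain tame when the origin of time is moved forward. The maximal interval on which $f=g$ is therefore $(0,T)$.
\end{proof}

\section{Initial data with vacuum}
In this section $\nu=0$, and $\beta\le0$ or $\gamma\le-2$. The coefficients in Lemma~\ref{lem:coef}(a) are then bounded. Let $p$ be given by Theorem~\ref{thm:tame}, and put $\mu=1/(2p+1)$. For $K\ge1$ define
\[
m(t,x)=\esssup_{(y,u)\in\R^6}\ f_0(y,u)\exp\Big(-K\frac{|x-y-tu|^2}{t^2}\Big).
\]
This is an envelope of the values of $f_0$ that free transport brings near $x$ at time $t$. We ask that a whole box of particles of almost this height arrive at $x$.

\begin{definition}
A datum $f_0\not\equiv0$ with $0\le f_0\lesssim\jv^{-k/\mu}$ is thick if there is $K\ge1$ with the following property. For all sufficiently small $t$ and all $x$ there are $v_1\in\R^3$ and $d\in(0,1]$ such that, with $y_1=x-tv_1$,
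\begin{align}
d^3f_0&\gtrsim m(t,x)^{1+\mu}&&\text{a.e. on }B_{dt}(y_1)\times B_d(v_1),\label{D1}\\
m(s,x')&\lesssim d^4&&\text{if }0<s\le t,\ |x'-y_1-sv_1|\le2dt .\label{D2}
\end{align}
The implicit constants must not depend on $(t,x)$.
\end{definition}

Condition \eqref{D2} is automatic if $d$ stays away from zero.

\begin{theorem}\label{thm:data}
Let $\nu=0$, let $\beta\le0$ or $-3\le\gamma\le-2$, and let $k$ satisfy \eqref{par}. Any two solutions with the same thick datum coincide on $(0,T)$.
\end{theorem}

\begin{proposition}\label{prop:ex}
The following measurable data are thick, provided that they are not identically zero.

\textup{(a)} Data with $0\le f_0\lesssim\jv^{-k/\mu}$ that are bounded below on $\T^3\times B$ for some ball $B$.

\textup{(b)} Data $f_0\asymp\vartheta(x)\exp(-|v-U(x)|^2/\Theta(x))$, where $U$ and $\vartheta\ge0$ are bounded and $\Theta>0$ is continuous. We assume that, for some $c_0>0$, every ball $B_r(y)$ with $r\le1$ contains a ball of radius $c_0r$ on which $\vartheta\ge c_0\vartheta(y)$.

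\textup{(c)} Data $f_0\asymp\varphi(x)^ne^{-|v|^2}$, where $\varphi\ge0$ is Lipschitz and $n\ge32(6/\mu)^2$.
\end{proposition}

If $\Omega$ is a Lipschitz domain, then (b) applies to $\vartheta=\One_\Omega$ and to every positive power of $\dist(x,\Omega^c)$. In (c), $\varphi$ may be the distance to any nonempty closed proper subset of $\T^3$.

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Let $f$ be a solution. By Lemmas~\ref{lem:energy} and~\ref{lem:trace}, we can compare $f$ with sub- and supersolutions of $L_f$, starting from $t=0$. This requires no ellipticity. Fix $t_0\le T_1$, where $T_1$ is small, and set
\[
\Psi_{y,u}=\frac{|x-tv-y|^2}{t_0^2}+|v-u|^2,\qquad0\le t\le t_0 .
\]
Then $Y\Psi=0$, $|\nabla\Psi|^2\lesssim\Psi$ and $|\nabla^2\Psi|\lesssim1$.

\step{Upper bound}
Let $f_0^*(y,u)$ be the essential supremum of $f_0$ on $B_{t_0}(y)\times B_1(u)$. If $C$ is large and $CT_1\le5K$, each function $e^{Ct-(10K-Ct)\Psi_{y,u}}$ is a supersolution. Hence so is
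\[
\bar f=Ct_0^{-3}\iint f_0^*(y,u)\,e^{Ct-(10K-Ct)\Psi_{y,u}}\,dy\,du ,
\]
and $\bar f(0)\ge f_0$. At $t=t_0$ we have $|x-y-t_0u|/t_0\le(2\Psi)^{1/2}$. The definition of $m$ and the decay of $f_0$ thus give
\[
f_0^*(y,u)\lesssim\min\{m(t_0,x),\jv^{-k/\mu}\}\,e^{4K\Psi_{y,u}} .
\]
Since $f\le\bar f$ and $t_0$ is arbitrary,
\begin{equation}\label{upper}
f\lesssim m^{1-\mu}\jv^{-k}\qquad\text{for }t<T_1 .
\end{equation}

\step{Lower bound}
Take the box associated with a point $(t_0,x_0)$, and let
\[
\zeta=1-\frac t{2t_0}-\frac{\Psi_{y_1,v_1}}{d^2}.
\]
Where $\zeta>0$, we have $|x-y_1-tv_1|\le2dt_0$. There, by \eqref{D2} and \eqref{upper}, the coefficients of $L_f$ are $O(d^2)$. So $L_f\zeta\le-1/(2t_0)+C\le0$ on this set, if $T_1$ is small. Comparison and \eqref{D1} give
\begin{equation}\label{lower}
f\gtrsim d^{-3}m(t_0,x_0)^{1+\mu}\zeta_+\qquad\text{for }t\le t_0 .
\end{equation}
Now $\int\zeta_+(t_0,x_0,v)\,dv\asymp d^3$. Hence $\rho_f\gtrsim m^{1+\mu}$ at every Lebesgue point of $\rho_f$ with $t_0<T_1$.

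\step{The weight}
Put $\sigma=(m/\|f_0\|_\infty)^{2\mu}$. Then $\sigma^p\asymp m^{1-\mu}$ and $\sigma^{p+1}\asymp m^{1+\mu}$. Up to a constant, $\sigma$ is the essential supremum of the functions $f_0(y,u)^{2\mu}e^{-2\mu K|z|^2}$, where $z=(x-y)/t-u$. Since $t|\nabla_{t,x}z|\lesssim1+|z|+|u|$ and $f_0^{2\mu}\langle u\rangle\lesssim1$, we get $t|\nabla_{t,x}\sigma|\lesssim1$. Thus every solution is $p$-tame on an initial interval. By Theorem~\ref{thm:tame}, two solutions agree on some interval $(0,T_1)$.

\step{Later times}
Let $t_1=T_1/2$. By \eqref{lower}, $f(t_1/2)$ is bounded below on a ball of some radius $3r$ in phase space. Given any $(x_2,v_2)$, choose a cubic polynomial $\bar x(t)$ such that $(\bar x,\bar x')$ joins the center of this ball at time $t_1/2$ to $(x_2,v_2)$ at time $t_1$. With $X=x-\bar x$, $V=v-\bar x'$ and $M\ge1$, put
\[
P=1-r^{-2}\big(M^2|X|^2+|V-MX|^2\big).
\]
On $\{P>0\}$ we have $YP\le-2M(1-P)+C_M|\nabla P|$. For $t_1/2\le t\le t_1$ we also have $A_f\ge c_1I$ there, with $c_1>0$. Therefore
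\[
L_f(P^2)\le2P\big(-2M(1-P)+C_M|\nabla P|+Cr^{-2}\big)-2c_1|\nabla P|^2\le C_M'P^2
\]
once $2M\ge Cr^{-2}$. So $e^{-C_M't}P_+^2$ is a subsolution. It follows that $f(t_1)$ is bounded below on every compact set.

For large $R$, the function $1-(t-t_1)/(2T)-|v|^2/R^2$ is a subsolution wherever it is positive. Thus $\rho_f$ is bounded below on $(t_1,T)$. Theorem~\ref{thm:tame} with $\sigma\equiv1$ gives uniqueness on this interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
For (a), take a fixed ball $B_d(v_1)\subset B$.

(b) Choose $(y,u)$ that attains $m(t,x)$ up to a factor $2$, and put $z=(x-y)/t-u$. Take $d=c_0$ and a ball $B_{dt}(y_1)\subset B_t(y)$ on which $\vartheta\ge c_0\vartheta(y)$. For $(y',v)$ in the resulting box, $|v-U(y')|\le|u-U(y)|+|z|+C$. For small $t$, the continuity of $\Theta$ then gives
\[
\frac{|v-U(y')|^2}{\Theta(y')}\le(1+\mu)\frac{|u-U(y)|^2}{\Theta(y)}+C(1+|z|^2),
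\]
with $C$ independent of $K$. So \eqref{D1} holds if $K\ge C$.

(c) We may assume that $\varphi\le1$. Write $\varphi^n=e^{-\ell^2}$ with $\ell\in[0,\infty]$, and put $\theta=\mu/6$ and $K=1/\theta$. Optimizing in $u$ gives
\[
m(t,x)\asymp\sup_y\exp\Big(-\ell(y)^2-\frac{|x-y|^2}{(1+\theta)t^2}\Big).
\]
Let $y_*$ attain this supremum. Let $y_1$ minimize $|x-y|/t+\theta\ell(y)$ over $\{\ell\le\ell(y_*)\}$. Take $v_1=(x-y_1)/t$ and $d=\varphi(y_1)/C$, with $C$ so large that $\varphi\ge\varphi(y_1)/2$ on $B_d(y_1)$. Since $|v_1|\le|x-y_*|/t+\theta\ell(y_*)$,
\[
\Big(1+\frac3n\Big)\ell(y_1)^2+(|v_1|+1)^2\le\Big(1+\frac3n+3\theta\Big)\ell(y_*)^2+(1+2\theta)\frac{|x-y_*|^2}{t^2}+C .
\]
This implies \eqref{D1}.

Now let $(s,x')$ be as in \eqref{D2}, let $y$ be arbitrary, and put $u=(x'-y)/s$. Then $|x-y|/t\le|v_1|+2+|u|$. If $\ell(y)\le\ell(y_*)$, the minimality of $y_1$ gives $|u|+\ell(y)\ge\theta\ell(y_1)-2$. If $\ell(y)>\ell(y_*)$, this inequality is trivial. Hence
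\[
\ell(y)^2+\tfrac12|u|^2\ge\tfrac18\theta^2\ell(y_1)^2-1 ,
\]
and so $m(s,x')\lesssim e^{-4\ell(y_1)^2/n}\asymp d^4$.
\end{proof}

\section{The toy model with $\beta>2$}\label{sec:beta}
The uniqueness theorem for the toy model in \cite{AGS} concerns solutions with positive density and decay of order greater than $3+|\beta|$. When $\beta>2$, the diffusion carries mass to infinite velocity at once, and such solutions do not exist.

\begin{proposition}\label{prop:beta}
Let $\beta>2$ and $k>1+\beta$. No distributional solution of the toy model satisfies both $0\le f\lesssim\jv^{-k}$ and $\rho_f\gtrsim1$ on a time interval.
\end{proposition}
\begin{proof}
Let $\varphi=\exp(-M(1+|v|)^{1-\beta/2})$, so that $e^{-M}\le\varphi\le1$ and $\varphi\in W^{2,1}_{\rm loc}$. With $r=|v|$ and $M'=M(\beta/2-1)$,
\[
\frac{\nabla\cdot(\jv^\beta\nabla\varphi)}\varphi=M'^2\frac{\langle r\rangle^\beta}{(1+r)^\beta}+\frac{M'}{r^2}\Big(\frac{r^2\langle r\rangle^\beta}{(1+r)^{\beta/2}}\Big)' .
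\]
The last term is at least $-CM$. So the right side is at least $M^2/C$ for large $M$.

Test the equation with $\varphi$, cut off at $|v|\sim R$. The error is $O(R^{\beta+1-k})$, which tends to zero as $R\to\infty$. We obtain $\frac d{dt}\iint f\varphi\gtrsim M^2\iint f\varphi$. Thus, for $t_1<t_2$ in the interval,
\[
1\gtrsim\iint f(t_2)\varphi\gtrsim e^{M^2(t_2-t_1)/C-M}.
\]
This is false for large $M$.
\end{proof}

\end{document}
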